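\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ee}{\mathrm{e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Upper tail asymptotics for subgraph counts\\ in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\xi_H$ count the copies of a fixed graph $H$ in a random $d$-regular graph on $n$ vertices, and suppose $p=d/n\to0$. For general $H$, the best previous estimate of the upper tail of $\xi_H$, due to Gunby, leaves a factor $\ln(1/p)$ undetermined in the exponent. We remove this gap and find the leading constant. For every $H$ that has a component with more than one cycle,
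\[
-\ln\pr(\xi_H>(1+\delta)\E\xi_H)\sim\rho(\delta)\,n^2p^{2+\gamma}\,(\ln(1/p))^{1-\theta}(\ln\ln(1/p))^{\theta},
\]
where $\gamma$ and $\theta$ are explicit rational invariants of $H$, and $\rho(\delta)$ is the value of an explicit minimization problem in four variables. The formula holds whenever its right side is of larger order than $d\ln(1/p)$. In general this condition cannot be weakened.
\end{abstract}

\section{Introduction}

Let $\G=G_{n,d}$ be chosen uniformly from the $d$-regular graphs on $V=[n]$ (with $nd$ even), and set $p=d/n$. An \emph{embedding} of a graph $J$ in a graph $F$ is an injective homomorphism from $J$ to $F$, and $N(J,F)$ is the number of embeddings. For a fixed graph $H$ let $\xi_H=N(H,\G)$. The upper tail problem asks, for fixed $\delta>0$, for the logarithmic asymptotics of
\begin{equation}\label{mainprob}
\pr(\xi_H>(1+\delta)\E\xi_H).
\end{equation}
We consider only the sparse case, $p\to0$.

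For the binomial random graph this problem has a long history. Janson, Oleszkiewicz and Ruci\'nski \cite{JOR} found the exponent to within a factor $\ln(1/p)$. That factor was removed for triangles by Chatterjee \cite{Chat} and by DeMarco and Kahn \cite{DK}, and for all cycles by Raz \cite{Raz}. Leading constants were obtained through nonlinear large deviations \cite{CD,BGLZ,CookD}, and later, for smaller $p$, through the moment method of Harel, Mousset and Samotij \cite{HMS,BB,CHMS}.

The regular model behaves differently, since extra copies can no longer come from vertices of very large degree. Bhattacharya and Dembo \cite{BD} solved the problem, for $p$ at least a suitable negative power of $n$, when the $2$-core of $H$ is regular. Basak and Karmakar \cite{BK} recently treated connected regular $H$ for almost all $p$, as well as strictly balanced $H$ near the threshold of appearance. General $H$ was studied by Gunby \cite{Gun}. Write $\nu_J$ for the fractional matching number of $J$ and, following him, put
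\[
\gamma=\max\{(e_J-v_J)/\nu_J: J\subseteq H,\ e_J>0\}.
\]
Call a nonempty $J\subseteq H$ \emph{contributing} if it attains this maximum and has minimum degree at least $2$. We assume throughout that $\gamma>0$, which means that some component of $H$ has more than one cycle. (Otherwise either $H$ is a forest, and the problem is degenerate, or its $2$-core is a disjoint union of cycles, a case treated in \cite{BD,Gun,BK}.)

\begin{thm}[Gunby \cite{Gun}]\label{gunby}
If $(n^{-1}\ln n)^{1/(2e_H-2-\gamma)}\ll p\ll1$, then
\[
\exp[-O(n^2p^{2+\gamma}\ln(1/p))]\le\pr(\xi_H>(1+\delta)\E\xi_H)\le\exp[-\Omega(n^2p^{2+\gamma})].
\]
\end{thm}

\noindent (Gunby counts homomorphisms. This makes no difference in his range, where $np^{e_H}\to\infty$.)

He also showed that the lower bound has the right order, and found the constant, when no contributing subgraph has a \emph{bad} edge, meaning an edge of weight $1$ in every maximum fractional matching. Among graphs with bad edges he settled one: the graph $K_0$ obtained from $K_{2,4}$ by adding an edge inside the larger side. Its exponent is asymptotic to
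\begin{equation}\label{K0}
\tfrac12(18\delta)^{1/3}n^2p^3(\ln(1/p))^{2/3}(\ln\ln(1/p))^{1/3},
\end{equation}
so neither bound in Theorem \ref{gunby} is correct in general. Even the order of the exponent was left open for general $H$.

We determine the exponent asymptotically for every $H$ with $\gamma>0$, in a wider range of $p$. The answer needs a few definitions. A \emph{labelling} of $J$ is a map $c:V(J)\to\{0,\frac12,1\}$. For any real function $c$ on the vertices, the \emph{deficit} of an edge $uv$ is
\[
D_c(uv)=1-c(u)-c(v).
\]
The \emph{value} of a labelling is $\sum_uc(u)+\sum_e\max\{D_c(e),0\}$. It is never less than $\nu_J$, and we call $c$ \emph{optimal} when it equals $\nu_J$. An edge is \emph{soft} if its deficit is exactly $1/\gamma$. Let $k(c)$ be the number of soft edges, and set
\[
\theta=\max\{k(c)/\nu_J: J\text{ contributing},\ c\text{ an optimal labelling of }J\}.
\]
Thus $\theta=0$ unless $\gamma\in\{1,2\}$. If $c$ has $\alpha$ vertices with label $1$, $\beta$ edges of deficit $\frac12$ and $\beta'$ edges of deficit $1$, let
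\[
m_c=z^{\alpha}\,w^{\nu_J-\alpha-\beta-\beta'}\,y^{\beta}\,x^{\beta'}.
\]
Define $P(z,w,y,x)=\sum m_c$, the sum running over all contributing $J\subseteq H$ (distinct subgraphs being counted separately) and all their optimal labellings with $k(c)=\theta\nu_J$. Finally, let
\[
\Psi(z,w,y,x)=z+\frac w2+\kappa(\tfrac12)\,y+\kappa(1)\,\frac x2,\qquad
\kappa(D)=\begin{cases}1-\gamma D&\text{if }\gamma D<1,\\ 1-\theta D&\text{if }\gamma D=1,\\ 1&\text{if }\gamma D>1,\end{cases}
\]
and
\[
\rho(\delta)=\min\{\Psi(z,w,y,x): z,w,y,x\ge0,\ P(z,w,y,x)\ge\delta\}.
\]
(The third value of $\kappa$ is immaterial, since the corresponding variable is then absent from $P$; see Lemma \ref{labels}.)

\begin{thm}\label{mainthm}
Fix $\delta>0$ and a graph $H$ with $\gamma>0$, and let
\[
T=n^2p^{2+\gamma}(\ln(1/p))^{1-\theta}(\ln\ln(1/p))^{\theta}.
\]
If $p\to0$ and $T\gg d\ln(1/p)$, then
\begin{align}
\pr(\xi_H>(1+\delta)\E\xi_H)&\le\exp[-(\rho(\delta)-o(1))T],\label{upper}\\
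\pr(\xi_H>(1+\delta)\E\xi_H)&\ge\exp[-(\rho(\delta)+o(1))T].\label{lower}
\end{align}
\end{thm}

When $\theta=0$ the range is $n^{-1/(1+\gamma)}\ll p\ll1$. For $H=K_{2,3}$, for instance, we need $p\gg n^{-2/3}$, where Theorem \ref{gunby} needs $p\gg(n^{-1}\ln n)^{2/19}$. At the end of Section \ref{pflower} we show that for this graph the formula can fail when $p$ is an arbitrarily large constant multiple of $n^{-2/3}$.

Without bad edges, $y$ and $x$ do not appear in $P$ and we recover Gunby's constant. For $K_0$ we have $\gamma=1$, $\theta=1/3$ and $P=z^2x$, which gives (\ref{K0}). For some new cases, let $\Theta_{a,b}$ consist of two vertices joined by $a$ paths of length two and $b$ paths of length three, all internally disjoint. For $a\ge3$ it has $e-v=a+b-2$ and $\nu=b+2$, and the monomials of its optimal labellings add up to $z^2(2z+w+2y+x)^b$.
\begin{itemize}
\item For $H=\Theta_{4,b}$ with $b\ge1$ we get $\gamma=1$, $\theta=b/(b+2)$, $P=z^2x^b$ and
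\[
\rho(\delta)=\left(\frac{(b+2)^2\delta}{4b^b}\right)^{1/(b+2)}.
\]
So infinitely many powers of $\ln(1/p)$ occur, and they can be arbitrarily small.
\item For $H=\Theta_{3,2}$ we get $\gamma=3/4$, $\theta=0$ and $\rho(\delta)=(9\delta/64)^{1/4}$. Here the logarithm has its full power, but the constant is smaller than the $(\delta/4)^{1/4}$ given by the hub and clique construction of \cite{Gun}.
\end{itemize}

Most of our effort goes into (\ref{upper}), which we deduce from a statement about small subgraphs of $\G$. Let $\mu_J=n^{v_J}p^{e_J}$ and
\[
\Phi(F)=\sum_{J\text{ contributing}}N(J,F)/\mu_J.
\]

\begin{thm}\label{realthm}
Under the hypotheses of Theorem \ref{mainthm}, for every fixed $C$,
\[
\pr(\exists F\subseteq\G: e_F\le CT,\ \Phi(F)\ge\delta)\le\exp[-(\rho(\delta)-o(1))T].
\]
\end{thm}

\begin{prop}\label{imp}
Theorem \ref{realthm} implies (\ref{upper}).
\end{prop}

Our proof of Theorem \ref{realthm} develops the idea by which Raz \cite{Raz}, building on \cite{DK}, gains the missing logarithm for cycles. She confines the troublesome cycles to small sets of vertices. Edges between such sets are so unlikely that, even after a union bound over the sets, there are few of them, and Shearer's lemma \cite{CGFS} turns this into a bound on the number of cycles. In our problem the sets have many different sizes, and the price of an edge can be anywhere from order $\ln\ln(1/p)$ to $\ln(1/p)$. We record the sizes in a single \emph{height function} and run the argument three times, each pass making the heights more accurate. The heights are then rounded at random to $\{0,\frac12,1\}$. The price of an edge is affine in the heights of its ends, so rounding preserves it on average, and this is what yields the constant. The use of fractional matchings for counting, and the planting of a hub, a clique and a region of raised density, come from \cite{Gun}.

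Section \ref{reduction} proves Proposition \ref{imp}. Section \ref{main} fixes notation and lists the assertions behind Theorem \ref{realthm}. After the preparations of Section \ref{prelim}, they are proved in Sections \ref{pfhard}--\ref{pffinal}. Section \ref{pflower} proves (\ref{lower}).

\section{Reduction}\label{reduction}

From now on the hypotheses of Theorem \ref{mainthm} are in force, $n$ is large, and $t=\ln(1/p)$. Note that
\begin{equation}\label{range}
dt\ll T\ll d^2\qquad\text{and}\qquad d\ge n^{\gamma/(1+\gamma)}.
\end{equation}
The reduction uses some facts about fractional matchings and about edge probabilities in $\G$, which we give first.

Every graph $J$ has a maximum fractional matching whose support is a vertex-disjoint union of edges of weight $1$ and odd cycles with weights $\frac12$ (see \cite[Chapter 2]{SU}). Fix one, and call its support the \emph{frame} of $J$. Its edges of weight $1$ are \emph{pairs}, and the vertices that it misses are \emph{exposed}. Maximality gives:
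\begin{equation}\label{exposed}
\text{the neighbors of an exposed vertex lie in pairs, no two in the same pair.}
\end{equation}
Indeed, otherwise we could add a pair, or replace an odd cycle and an adjacent exposed vertex by a perfect matching, or replace a pair by a triangle.

A graph with adjacency matrix $A$ and at most $B/2$ edges has
\begin{equation}\label{cycles}
\operatorname{tr}A^k\le(\operatorname{tr}A^2)^{k/2}\le B^{k/2}
\end{equation}
closed walks of length $k\ge2$. (This plays the role of Shearer's lemma in \cite{Raz}.) By the \emph{standard count} of embeddings we mean the following procedure: choose the image of each pair and of each frame cycle, and then choose the image of each exposed vertex among the at most $d$ neighbors of a vertex already placed. If $J$ has no isolated vertices and $F$ has maximum degree at most $d$, it gives
\begin{equation}\label{standard}
N(J,F)\le(2e_F)^{\nu_J}d^{v_J-2\nu_J}.
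\end{equation}

Say that $c:V(J)\to[-\eta,1]$ is \emph{$\eta$-balanced} if
\begin{enumerate}[label=(B\arabic*)]
\item $|c(u)|\le\eta$ for exposed $u$, and $|c(u)-\frac12|\le\eta$ for $u$ on a frame cycle;\label{B1}
\item $D_c(e)\ge-\eta$ for each pair $e$, and $D_c(e)\le\eta$ for every other edge $e$.\label{B2}
\end{enumerate}

\begin{lemma}\label{labels}
Every labelling of a graph $J$ has value at least $\nu_J$, with equality exactly when it is $0$-balanced. In an optimal labelling of a contributing graph all deficits are at most $1/\gamma$. Moreover, $\theta<\min\{1,\gamma\}$.
\end{lemma}

\begin{proof}
Let $\omega_e$ be the weights of the frame. Since $\nu_J=\sum_{uv}\omega_{uv}(c(u)+c(v)+D_c(uv))$, the value of $c$ exceeds $\nu_J$ by
\[
\sum_{u\text{ exposed}}c(u)+\sum_e\bigl(\max\{D_c(e),0\}-\omega_eD_c(e)\bigr).
\]
Each term is nonnegative. They all vanish exactly when $c$ is $0$-balanced, because zero deficits around an odd cycle force its labels to be $\frac12$.

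Now let $J$ be contributing and $c$ optimal. If $D=D_c(e)>0$, then $c$ has value $\nu_J-D$ on $J-e$. Hence
\[
\gamma\nu_J-1=e_{J-e}-v_{J-e}\le\gamma\nu_{J-e}\le\gamma(\nu_J-D),
\]
so $D\le1/\gamma$. A soft edge is a pair, and has an end with label $0$. By \ref{B2}, any other neighbor of that end has label $1$, and so lies in a pair that is not soft. Thus $\theta<1$. Also $\theta<\gamma$, since $\theta>0$ forces $\gamma\ge1$.
\end{proof}

In particular, the coefficients of $\Psi$ are positive. The exponents in $m_c$ are nonnegative, since $\alpha$, $\beta$ and $\beta'$ count disjoint sets of pairs. The sum defining $P$ is not empty: the $2$-core of any $J$ attaining $\gamma$ is contributing, and a half-integral minimum fractional vertex cover is an optimal labelling. Each $m_c$ has degree $\nu_J\ge1$, so $\rho(\delta)\le\rho(a\delta)\le a\rho(\delta)$ for $a\ge1$. It follows that $\rho$ is positive, finite and continuous on $(0,\infty)$.

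The next lemma is a switching estimate of a familiar kind (compare \cite{KSV,Gao}). We prove the form that we need.

\begin{lemma}\label{switch}
Suppose $F\subseteq K_n$, $e_F\le d^2$, $\pr(F\subseteq\G)>0$ and $ij\notin F$. Then, with $a_i=1-d_F(i)/d$,
\[
\pr(ij\in\G\mid F\subseteq\G)=(1+O(p))\,p\,a_ia_j.
\]
\end{lemma}

\begin{proof}
Let $\mathcal G^+$ and $\mathcal G^-$ consist of the $d$-regular graphs containing $F$ that do and do not contain $ij$. Given $G\in\mathcal G^+$, choose oriented edges $uv,u'v'$ of $G\setminus F$ such that $i,j,u,v,u',v'$ are distinct, except that $u=u'$ is allowed, and such that $iu,ju',vv'\notin G$. Replacing $ij,uv,u'v'$ by $iu,ju',vv'$ gives a member of $\mathcal G^-$. There are $(nd-O(d^2))^2$ choices.

To reverse the operation from $G'\in\mathcal G^-$, choose any edges $iu,ju'$ of $G'\setminus F$, and then an oriented edge $vv'$ of $G'\setminus F$ that avoids $i,j,u,u'$ and has $uv,u'v'\notin G'$. There are $d^2a_ia_j(nd-O(d^2))$ choices. So $|\mathcal G^+|=(1+O(p))pa_ia_j|\mathcal G^-|$, and the lemma follows.
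\end{proof}

Adding edges one at a time, we find that for disjoint edge sets $E,F$ with at most $d^2$ edges in total and $\Delta(F)\le d$,
\begin{equation}\label{spread}
\pr(F\subseteq\G)\ge(p/15)^{e_F}\qquad\text{and}\qquad\pr(E\subseteq\G\mid F\subseteq\G)\le(2p)^{|E|}.
\end{equation}
(The first bound uses $d(d-1)\cdots(d-k+1)\ge(d/\ee)^k$ and $2\ee^2<15$.) We also get $\E\xi_H\sim\mu_H$. As $\rho$ is continuous, we may therefore replace $\E\xi_H$ by $\mu_H$ in Theorem \ref{mainthm}.

\begin{lemma}\label{condexp}
Uniformly over $F$ with $e_F\le CT$ and $\pr(F\subseteq\G)>0$,
\[
\E[\xi_H\mid F\subseteq\G]\le(1+o(1))(1+\Phi(F))\mu_H.
\]
\end{lemma}

\begin{proof}
For an injection $\varphi:V(H)\to V$, let $K$ be the graph formed by the edges of $H$ that $\varphi$ maps into $F$. By Lemma \ref{switch}, the conditional probability that $\varphi$ is an embedding in $\G$ is at most
\begin{equation}\label{product}
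(1+o(1))\prod_{uv\in E(H)\setminus E(K)}p\,a_{\varphi(u)}a_{\varphi(v)}.
\end{equation}
The maps with $K$ empty contribute at most $(1+o(1))\mu_H$. By (\ref{standard}), those with a given nonempty $K$ contribute at most
\[
(1+o(1))\mu_HN(K,F)/\mu_K\le\mu_H\,t^{O(1)}p^{\gamma\nu_K-(e_K-v_K)},
\]
which is $o(\mu_H)$ unless $e_K-v_K=\gamma\nu_K$. In that case let $J$ be the $2$-core of $K$. Then equality holds throughout
\[
e_K-v_K\le e_J-v_J\le\gamma\nu_J\le\gamma\nu_K.
\]
So $J$ is contributing, and since $\nu_J=\nu_K$, every edge of $K$ meets $V(J)$. Thus $K$ is obtained from $J$ by attaching leaves to vertices of $J$.

Fix a contributing $J$ and an embedding of $J$ in $F$. We sum (\ref{product}) over all such $K$ and all extensions $\varphi$, ignoring injectivity. An edge of $H\setminus J$ with both ends or neither end in $V(J)$ gives a factor at most $p$. Suppose $u\notin V(J)$ has $k$ neighbors in $V(J)$, whose images have $a$-values $b_1,\dots,b_k$. Either $u\notin V(K)$, or $u$ is attached to the $i$th of these neighbors and has at most $np(1-b_i)$ possible images. So $u$ and these $k$ edges give a factor at most
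\[
np^k\Bigl(\prod_ib_i+\sum_i(1-b_i)\prod_{j\ne i}b_j\Bigr)\le np^k,
\]
the bracket being the probability that at most one of $k$ independent events fails. The total for the given embedding is at most $(1+o(1))\mu_H/\mu_J$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{imp}]
This is the moment argument of \cite{HMS}, which refines that of \cite{JOR}. Fix $\epsilon\in(0,\delta/2)$ and a large $C$, and let $m=\lfloor CT/e_H\rfloor$. Call $F$ a \emph{seed} if $e_F\le CT$ and $\E[\xi_H\mid F\subseteq\G]>(1+\delta-\epsilon)\mu_H$. By Lemma \ref{condexp}, every seed has $\Phi(F)\ge\delta-2\epsilon$.

Let $Z$ be the indicator that $\G$ contains no seed. Expand $\E[\xi_H^mZ]$ as a sum over sequences of $m$ embeddings of $H$ in $K_n$. A sequence contributes only if no initial segment of it has a seed as its union. Restrict to such sequences, drop $Z$, and sum over the embeddings from last to first. This gives $\E[\xi_H^mZ]\le((1+\delta-\epsilon)\mu_H)^m$. By Markov's inequality and Theorem \ref{realthm},
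\[
\pr(\xi_H>(1+\delta)\mu_H)\le\Bigl(\frac{1+\delta-\epsilon}{1+\delta}\Bigr)^m+\exp[-(\rho(\delta-2\epsilon)-o(1))T].
\]
For large $C$ the first term is below $\exp[-\rho(\delta)T]$. Now let $\epsilon\to0$.
\end{proof}

\section{Main Lemmas}\label{main}

Fix $C$ as in Theorem \ref{realthm}, and a constant $R\in(0,\rho(\delta))$. Implied constants may depend on $H$, $\delta$, $C$ and $R$. Set
\[
\ell=\ln t,\qquad s=\ln(t/\ell),\qquad M_1=T/t,\qquad M_2=T/\ell=\ee^sM_1,
\]
\[
r=\ln(d^2/M_1)=\gamma t+\theta s.
\]
Then $s\sim\ell$, $r\sim\gamma t$ and $d\ll M_1\ll M_2\ll T$. For contributing $J$,
\begin{equation}\label{muJ}
\mu_J=d^{v_J}p^{\gamma\nu_J}=M_1^{(1-\theta)\nu_J}M_2^{\theta\nu_J}d^{v_J-2\nu_J}.
\end{equation}

A \emph{height function} is a map $h:U\to[-1,1]$, with $U\subseteq V$, such that
\[
\sum_{i\in U}\ee^{rh(i)}\le d.
\]
So the numbers of vertices of height at least $0$, $\frac12$ and $1$ are at most $d$, $\sqrt{M_1}$ and $M_1/d$ respectively. Any restriction of a height function is again one. The \emph{price} of an edge of deficit $D$ is
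\[
\psi(D)=t+s-rD=(1-\gamma D)t+(1-\theta D)s.
\]
Let $M(D)=M_2$ if $\gamma D=1$, and $M(D)=M_1$ otherwise. Then
\begin{equation}\label{kappa}
\psi(D)M(D)\sim\kappa(D)T\qquad\text{for }D\in\{0,\tfrac12,1\}\text{ with }D\le1/\gamma.
\end{equation}
By (\ref{muJ}), an optimal labelling $c$ of a contributing $J$ satisfies
\begin{multline}\label{monomial}
(zM_1)^{\alpha}(wM_1)^{\nu_J-\alpha-\beta-\beta'}(yM(\tfrac12))^{\beta}(xM(1))^{\beta'}d^{v_J-2\nu_J}\\
=m_c\,\mu_J\,\ee^{-(\theta\nu_J-k(c))s}.
\end{multline}

We need just one property of $\G$. Say that a graph $G$ on $V$ has property $\cA$ if, for every height function $h:U\to[-1,1]$ and every set $E$ of at most $CT$ edges of $G[U]$,
\begin{equation}\label{propA}
\sum_{e\in E}\psi(D_h(e))\le RT+|U|(t+2\ell).
\end{equation}

\begin{lemma}\label{union}
The probability that $\G$ lacks property $\cA$ is at most $\exp[-(R-o(1))T]$.
\end{lemma}

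\noindent We prove this at the end of the section.

The rest of the argument is deterministic. Through Section \ref{pffinal}, $G$ is a $d$-regular graph with property $\cA$, and $F\subseteq G$ has at most $CT$ edges. All estimates are uniform in $G$ and $F$. In these sections an \emph{embedding} means an embedding in $F$ of some contributing $J$, and it has \emph{weight} $1/\mu_J$. The total weight is thus $\Phi(F)$. We say that \emph{almost all} embeddings have a property if the exceptions have total weight $o(1)$.

A triple $(F_0,F_1,F_2)$ of subgraphs of $F$ \emph{carries} an embedding of $J$ if the edges outside the frame are mapped into $F_0$, some set of at most $\theta\nu_J$ pairs is mapped into $F_2$, and the remaining frame edges are mapped into $F_1$. We will prove three assertions. First, there are $F_0,F_1$ such that $(F_0,F_1,F)$ carries almost all embeddings and
\begin{equation}\label{hard}
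e(F_1)=O(M_1),\qquad e(F_0[W])=O(M_1+|W|)\quad\text{for all }W\subseteq V.
\end{equation}
Second, there is an $F_2$ such that $(F_0,F_1,F_2)$ carries almost all embeddings and
\begin{equation}\label{soft}
e(F_2)=O(M_2).
\end{equation}
Third,
\begin{equation}\label{final}
\text{if }\Phi(F)\ge\delta,\text{ then }\rho(\delta)\le R+o(1).
\end{equation}
Since $R<\rho(\delta)$, (\ref{final}) shows that $\Phi(F)<\delta$ for large $n$. Theorem \ref{realthm} then follows from Lemma \ref{union} on letting $R$ increase to $\rho(\delta)$.

\begin{proof}[Proof of Lemma \ref{union}]
Round $h$ up to a function $h'$ whose values are multiples of $1/r$. This can only increase the left side of (\ref{propA}), and $h'$ has at most $2r+2\le t^2$ possible values at each vertex. Put $\pi(i)=\ee^{rh'(i)}/d$. Then $\sum_i\pi(i)\le\ee$ and
\[
p\exp[\psi(D_{h'}(ij))]=M_2\pi(i)\pi(j).
\]
For fixed $U$ and $h'$, (\ref{spread}) gives
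\[
\sum_{|E|\le CT}\pr(E\subseteq\G)\exp\Bigl[\sum_{e\in E}\psi(D_{h'}(e))\Bigr]\le\prod_{\{i,j\}\subseteq U}(1+2M_2\pi(i)\pi(j))\le\exp[\ee^2M_2],
\]
where $E$ runs over edge sets on $U$. So the probability that some $E\subseteq\G[U]$ violates (\ref{propA}) for $h'$ is at most $\exp[\ee^2M_2-RT](p/t^2)^{|U|}$. Summing over $h'$ and $U$ gives
\[
\exp[\ee^2M_2-RT](1+p)^n\le\exp[\ee^2M_2+d-RT]=\exp[-(R-o(1))T].\qedhere
\]
\end{proof}

\section{Preliminaries}\label{prelim}

We need three lemmas. The first converts balanced functions into optimal labellings, using the threshold rounding familiar from the half-integrality of fractional vertex covers. For $\tau\in(0,\frac12)$, let $q_\tau(a)$ be $0$ if $a<\tau$, be $1$ if $a>1-\tau$, and be $\frac12$ otherwise.

\begin{lemma}\label{round}
There is a constant $\sigma\in(0,1/\gamma)$ with the following property. Let $c$ be an $\eta$-balanced function on a contributing $J$, with $\eta$ small, and let $\tau$ be uniform in $(0,\frac12)$. Then:
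\begin{enumerate}[label=(\alph*)]
\item $q_\tau\circ c$ is optimal with probability $1-O(\eta)$, and $\E q_\tau(c(u))=c(u)+O(\eta)$ for each $u$;\label{ra}
\item $D_c(e)\le1/\gamma+O(\eta)$ for each edge $e$;\label{rb}
\item the edges with $D_c(e)>1/\gamma-\sigma$ are pairs, and there are at most $\theta\nu_J$ of them.\label{rc}
\end{enumerate}
\end{lemma}

\begin{proof}
The map $q_\tau$ is nondecreasing, fixes $0$, $\frac12$ and $1$, and satisfies $q_\tau(1-a)=1-q_\tau(a)$. With probability $1-O(\eta)$ it is constant on each of the intervals $[c(u)-\eta,c(u)+\eta]$. In that case $q_\tau\circ c$ is $0$-balanced; for example, $c(u)+\eta\ge1-c(v)$ gives $q_\tau(c(u))\ge1-q_\tau(c(v))$. Also $\E q_\tau(a)=a$ for $a\in[0,1]$. This proves \ref{ra}.

Write $D_\tau$ for the deficit after rounding. By \ref{ra} and Lemma \ref{labels}, we have $\E D_\tau(e)=D_c(e)+O(\eta)$, and $D_\tau(e)\le1/\gamma$ with probability $1-O(\eta)$. This gives \ref{rb}.

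For \ref{rc}, let $b$ be the largest element of $\{0,\frac12,1\}$ that is less than $1/\gamma$, and put $\sigma=(1/\gamma-b)/(2e_H)$. Then
\[
D_c(e)\le1/\gamma-(1/\gamma-b)\,\pr(D_\tau(e)\ne1/\gamma)+O(\eta).
\]
So an edge with $D_c(e)>1/\gamma-\sigma$ fails to become soft with probability at most $1/(2e_H)+O(\eta)$. Hence for some $\tau$ the rounded labelling is optimal and all such edges are soft. Now use the definition of $\theta$.
\end{proof}

The second lemma is the main tool. It says that, if there are not too many edges available, then a single height function balances almost all embeddings. Better bounds on the numbers of edges give a smaller error.

\begin{lemma}\label{balance}
Let $\Lambda\to\infty$ with $\Lambda\le t^2$, and put $\lambda=\Lambda^{v_H}$. Suppose that $F_0,F_1,F_2\subseteq F$ satisfy
\[
2e(F_1)\le\Lambda M_1,\qquad2e(F_2)\le\Lambda M_2,\qquad2e(F_0[W])\le\Lambda(M_1+|W|)\quad\forall W\subseteq V.
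\]
Then there are a height function $h$ on a set $U$ with $|U|\le4\lambda d$, and an $\eta=O((\ln\Lambda)/t)$, such that the following holds. Apart from a family of weight $O(1/\Lambda)$, each embedding $\varphi$ carried by $(F_0,F_1,F_2)$ has its image in $U$, and $h\circ\varphi$ is $\eta$-balanced.
\end{lemma}

\begin{proof}
Let $B_1=\Lambda M_1$ and $B_2=\Lambda M_2$, and note that $B_1\le d^2$. For $i\in V$ define
\[
f(i)=\frac{d_{F_1}(i)}{B_1}+\frac{d_{F_2}(i)}{B_2},\qquad g(i)=\frac1d\sum_{j\in N_G(i)}f(j).
\]
Each of $f$ and $g$ has sum at most $2$ and maximum at most $2d/M_1$. Let
\[
U=\{i:f(i)+g(i)\ge1/(\lambda d)\}.
\]
Then $|U|\le4\lambda d$, and hence $2e(F_0[U])\le B_0:=5\Lambda\lambda M_1$. For $i\in U$ put
\[
\pi(i)=\frac15\Bigl(f(i)+g(i)+\frac{d_{F_0[U]}(i)}{B_0}\Bigr),\qquad h(i)=\frac{\ln(d\pi(i))}{r}.
\]
We have $\sum_i\pi(i)\le1$ and $1/(5\lambda d)\le\pi(i)\le d/M_1$. So $h$ is a height function with values in $[-\ln(5\lambda)/r,1]$. Moreover,
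\begin{equation}\label{dictionary}
h(i)-\tfrac12=\frac{\ln(\sqrt{M_1}\,\pi(i))}{r},\qquad D_h(ij)=-\frac{\ln(M_1\pi(i)\pi(j))}{r}.
\end{equation}

Fix $J$ and the set of at most $\theta\nu_J$ pairs that go into $F_2$; there are $O(1)$ ways to do so. The \emph{budget} of a pair is $B_2$ if it is in this set and $B_1$ otherwise. In the standard count, each pair contributes its budget, each frame cycle of length $k$ contributes $B_1^{k/2}$, and each exposed vertex contributes $d$. By (\ref{muJ}), the product is at most $\Lambda^{\nu_J}\mu_J$. We may therefore discard any class of embeddings for which this count improves by a factor $\Omega(\lambda)$, since such a class has weight $O(1/\Lambda)$. We do so for the following classes.

\begin{enumerate}[label=(\roman*)]
\item \emph{Some exposed $u$ has $\varphi(u)\notin U$.} By (\ref{exposed}), $u$ has neighbors in two different pairs, with budgets $B$ and $B'$, say. Given $\varphi(u)=i$, these pairs have at most $Bdg(i)$ and $B'dg(i)$ possible images. So $u$ and the two pairs together have at most
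\[
BB'd^2\sum_{i\notin U}g(i)^2\le2BB'd/\lambda
\]
possible images, in place of $BB'd$.

\item \emph{Some pair $uu'$, with budget $B$, has $\varphi(u)\notin U$.} Place all vertices other than $u$ and $u'$ first. The standard count allows this, since by (\ref{exposed}) every exposed vertex has a neighbor in some other pair. As $u$ has a neighbor besides $u'$, there are now at most $d$ choices for $\varphi(u)$, and then at most $Bf(\varphi(u))\le B/(\lambda d)$ for $\varphi(u')$.\label{ii}

\item \emph{Some $u$ on a frame cycle of length $k$ has $f(\varphi(u))<1/(\lambda\sqrt{B_1})$.} Then $i=\varphi(u)$ has $d_{F_1}(i)\le\sqrt{B_1}/\lambda$. Given $i$, place the two neighbors of $u$ on the cycle, and then a perfect matching of its other $k-3$ vertices. Summing over such $i$, the cycle has at most
\[
\sum_id_{F_1}(i)^2B_1^{(k-3)/2}\le B_1^{k/2}/\lambda
\]
possible images.\label{iii}
\end{enumerate}
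Since $\sqrt{B_1}\le d$, the remaining embeddings have their images in $U$. Among these we discard four more classes.
\begin{enumerate}[label=(\roman*),start=4]
\item \emph{Some exposed $u$ has $\pi(\varphi(u))>\lambda/d$.} There are at most $d/\lambda$ choices for $\varphi(u)$.\label{iv}

\item \emph{Some $u$ on a frame cycle of length $k$ has $\pi(\varphi(u))>\lambda/\sqrt{B_1}$.} There are at most $\sqrt{B_1}/\lambda$ choices for $\varphi(u)$, and at most $B_1^{(k-1)/2}$ for the rest of the cycle, which has a perfect matching.\label{v}

\item \emph{Some pair $uu'$ has $\pi(\varphi(u))\pi(\varphi(u'))>\lambda/M_1$.} As $\sum_{i,j}\pi(i)\pi(j)\le1$, this pair has at most $M_1/\lambda$ possible images.\label{vi}

\item \emph{Some edge $uv$ outside the frame, where $u$ lies in a pair $uu'$ with budget $B$, has $\pi(\varphi(u))\pi(\varphi(v))<1/(\lambda B_0)$.} Place $u$ and $u'$ last, as in \ref{ii}. Since $uv$ is mapped into $F_0[U]$, there are at most $5B_0\pi(\varphi(v))$ choices for $\varphi(u)$. Each leaves at most $5B\pi(\varphi(u))$ choices for $\varphi(u')$. So the pair has at most $25B/\lambda$ possible images.\label{vii}
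\end{enumerate}

Let $\varphi$ be any surviving embedding, and let $\eta$ be a large constant multiple of $(\ln\Lambda)/t$. By (\ref{dictionary}), $h\circ\varphi$ satisfies \ref{B1} because of \ref{iii}--\ref{v}. It satisfies \ref{B2} on pairs because of \ref{vi}, and on all other edges that meet a pair because of \ref{vii}. By (\ref{exposed}), each remaining edge has both ends on frame cycles. For these edges \ref{B2} follows from \ref{B1} after doubling $\eta$.
\end{proof}

The term $|U|(t+2\ell)$ in (\ref{propA}) pays for the choice of $U$. Near the lower end of our range it is too large for the first two applications of Lemma \ref{balance}. The third lemma offsets it by charging each vertex to one of its edges. (Vertex entropy is weighed against edges in a similar spirit in \cite{BB,CHMS}.)

Let $h$ be a height function, and let $\cE$ be a family of embeddings $\varphi$ for which $h\circ\varphi$ is defined and $\eta$-balanced, where $\eta=O(\ell/t)$. A vertex or edge is \emph{used} if it lies in the image of a member of $\cE$. A used vertex is \emph{high} if its height is positive, and \emph{low} otherwise. There are at most $d$ high vertices.

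If $i=\varphi(u)$ is low, then $u$ lies in an edge $uv$ that is not a pair. For any such edge \ref{B2} gives $D_h(\varphi(uv))\le\eta$, so $\varphi(v)$ is high and $\varphi(uv)$ has price at least $t-O(\ell)$. For each low $i$ fix one edge arising in this way, and call it the \emph{anchor} of $i$. Each low vertex then lies in exactly one anchor, and each anchor has exactly one low end.

\begin{lemma}\label{anchor}
Let $E$ be a set of used edges that contains no anchor and meets at most $k$ low vertices. Then $\sum_{e\in E}\psi(D_h(e))\le O(T+k\ell)$.
\end{lemma}

\begin{proof}
We may assume that $E$ meets exactly $k$ low vertices. Add their anchors to $E$, and restrict $h$ to these vertices and the high ones. Then (\ref{propA}) gives
\[
\sum_{e\in E}\psi(D_h(e))+k(t-O(\ell))\le RT+(k+d)(t+2\ell),
\]
and $dt=o(T)$.
\end{proof}

\section{Proof of (\ref{hard})}\label{pfhard}

Since $e_F\le CtM_1$, Lemma \ref{balance} applies to the triple $(F,F,F)$ with $\Lambda=t^2$. It gives a height function $h$ and a family $\cE$, containing almost all embeddings, whose members are $\eta$-balanced under $h$ with $\eta=O(\ell/t)$. Define
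\begin{align*}
F_0&=\{\text{used edges }e\text{ with }D_h(e)\le1/\gamma-\sigma\},\\
F_1&=\{e\in F_0: e\text{ is the image of a frame edge under some }\varphi\in\cE\}.
\end{align*}
By Lemma \ref{round}\ref{rc}, the triple $(F_0,F_1,F)$ carries every member of $\cE$.

As $\theta<\gamma$, every edge of $F_0$ has price at least $\gamma\sigma t$. So for any $W\subseteq V$, applying (\ref{propA}) with $h$ restricted to the used vertices of $W$ gives
\[
\gamma\sigma t\cdot e(F_0[W])\le RT+|W|(t+2\ell).
\]
This is the second bound in (\ref{hard}).

For the first, let $k$ be the number of low vertices that lie in edges of $F_1$, and let $W$ consist of these vertices and all high vertices. Then $F_1\subseteq F_0[W]$ and $|W|\le k+d$, so it is enough to show that $k=O(M_1)$.

Let $i\in W$ be low. Then $i=\varphi(u)$ for some $\varphi\in\cE$ and some frame edge $uu'$ with $\varphi(uu')\in F_1$. By \ref{B1}, $u$ is not on a frame cycle, so $uu'$ is a pair. If $v$ is another neighbor of $u$, then $\varphi(uv)\in F_0$ and $\varphi(v)$ is high. As $\varphi$ is injective, $i$ lies in at least two edges of $F_0[W]$, and at most one of them is an anchor. Hence $F_0[W]$ has at least $k/2$ edges that are not anchors. Lemma \ref{anchor} now gives
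\[
\gamma\sigma tk/2\le O(T+k\ell).
\]
Since $\ell=o(t)$, we conclude that $k=O(T/t)=O(M_1)$.\qed

\section{Proof of (\ref{soft})}\label{pfsoft}

By (\ref{hard}) and the bound $e_F\le C\ell M_2$, we can now apply Lemma \ref{balance} to $(F_0,F_1,F)$ with the much smaller value $\Lambda=\ell^2$. We obtain a new height function $h$ on a set $U$, and a new family $\cE$ containing almost all embeddings. The members of $\cE$ are carried by $(F_0,F_1,F)$ and are $\eta$-balanced under $h$, where
\[
\eta=O((\ln\ell)/t)\qquad\text{and}\qquad|U|\le\ell^{O(1)}d=o(M_2).
\]
The last estimate holds because $M_2\ge dt/\ell$.

Let $F_2$ consist of the edges used by $\cE$, so that $(F_0,F_1,F_2)$ carries every member of $\cE$. By Lemma \ref{round}\ref{rb}, each edge of $F_2$ has price at least
\[
\psi(1/\gamma)-O(r\eta)=(1-\theta/\gamma)s-O(\ln\ell)=\Omega(\ell).
\]
Define anchors using the new $h$ and $\cE$. There are at most $|U|$ of them. By Lemma \ref{anchor}, the number of other edges of $F_2$ is $O(T/\ell+|U|)$. Thus $e(F_2)=O(M_2)$.\qed

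\section{Proof of (\ref{final})}\label{pffinal}

Suppose $\Phi(F)\ge\delta$. In view of (\ref{hard}) and (\ref{soft}), Lemma \ref{balance} applies to $(F_0,F_1,F_2)$ however slowly $\Lambda$ grows. Choose $\Lambda\to\infty$ with $\Lambda\le\ell$ and $\Lambda^{v_H}d=o(M_1)$, as we may since $d\ll M_1$. We obtain a height function $h$ on a set of size $o(M_1)$, and a family $\cE$ of weight at least $\delta-o(1)$. The members of $\cE$ are carried by $(F_0,F_1,F_2)$ and are $\eta$-balanced under $h$, with $\eta=O((\ln\ell)/t)$.

Let $E$ be the set of images of frame edges under members of $\cE$. Then $E\subseteq F_1\cup F_2$, so $|E|=O(M_2)$, and (\ref{propA}) gives
\begin{equation}\label{pricetotal}
\sum_{e\in E}\psi(D_h(e))\le(R+o(1))T.
\end{equation}

We now round the heights. Let $\tau$ be uniform in $(0,\frac12)$, and write $D_\tau$ for the deficit with respect to $q_\tau\circ h$. Set
\begin{align*}
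\cE_\tau&=\{\varphi\in\cE:q_\tau\circ h\circ\varphi\text{ is optimal}\},\\
E_\tau&=\{e\in E:0\le D_\tau(e)\le1/\gamma\},\qquad\Sigma_\tau=\sum_{e\in E_\tau}\psi(D_\tau(e)).
\end{align*}
Note that $\Sigma_\tau\ge0$. By Lemma \ref{labels}, members of $\cE_\tau$ map their frames into $E_\tau$. So Lemma \ref{round}\ref{ra} shows that each $e\in E$ has $\pr(e\notin E_\tau)=O(\eta)$ and $\E D_\tau(e)=D_h(e)+O(\eta)$. The function $\psi$ is affine with slope $-r$, and is $O(t)$ on $[-1,1]$. Therefore, by (\ref{pricetotal}),
\[
\E\Sigma_\tau=\sum_{e\in E}\psi(D_h(e))+O(|E|\eta t)\le(R+o(1))T,
\]
where we used $|E|\eta t=O(M_2\ln\ell)=o(T)$.

By Lemma \ref{round}\ref{ra} and Markov's inequality, with probability $1-O(\sqrt\eta)$ the family $\cE_\tau$ retains at least a $1-\sqrt\eta$ fraction of the weight of $\cE$. Since $\Sigma_\tau\ge0$, its conditional expectation given this event is still at most $(R+o(1))T$. So we can fix a $\tau$ for which
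\[
\Sigma_\tau\le(R+o(1))T\qquad\text{and}\qquad\cE_\tau\text{ has weight at least }\delta-o(1).
\]

The rounded heights of the ends of an edge of $E_\tau$ are $(1,0)$, $(\frac12,\frac12)$, $(\frac12,0)$ or $(0,0)$. Define $z,w,y,x$ by writing the numbers of edges of these four kinds as
\[
zM_1,\qquad wM_1/2,\qquad yM(\tfrac12),\qquad xM(1)/2.
\]
By (\ref{kappa}), $\Psi(z,w,y,x)\le R+o(1)$. In particular, all four variables are bounded.

Fix a contributing $J$ and an optimal labelling $c$, and apply the standard count to the $\varphi\in\cE_\tau$ with $q_\tau\circ h\circ\varphi=c$. According to its labels, a pair has at most $zM_1$, $wM_1$, $yM(\frac12)$ or $xM(1)$ possible images. By (\ref{cycles}), a frame cycle of length $k$ has at most $(wM_1)^{k/2}$. So the number of such $\varphi$ is at most the left side of (\ref{monomial}). Their weight is thus at most $m_c$ if $k(c)=\theta\nu_J$, and is $o(1)$ otherwise. Summing over $J$ and $c$ gives $P(z,w,y,x)\ge\delta-o(1)$. Hence $\rho(\delta-o(1))\le R+o(1)$, and (\ref{final}) follows from the continuity of $\rho$.\qed

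\section{Proof of (\ref{lower})}\label{pflower}

Fix $\epsilon>0$, and choose $z,w,y,x$ with $P=P(z,w,y,x)>\delta$ and $\Psi=\Psi(z,w,y,x)\le\rho(\delta)+\epsilon$. By Lemma \ref{labels} we may take $y=0$ if $\gamma>2$, take $x=0$ if $\gamma>1$, and take all the other variables positive. Statements below that concern $y$ or $x$ are to be omitted when that variable is zero.

Split a fixed set of $d$ vertices into three parts $A$, $Q$, $S$, with
\[
|A|=\lceil zM_1/d\rceil,\qquad|Q|=\lceil\sqrt{wM_1}\rceil.
\]
Both of these sizes tend to infinity and are $O(dp^{\gamma/2})$, so $|S|\sim d$. Put
\[
Y=\lfloor yM(\tfrac12)\rfloor,\quad X=\lfloor xM(1)/2\rfloor,\quad N_Y=|Q||S|,\quad N_X=\tbinom{|S|}2.
\]
The definitions of $r$ and $\psi$ give
\begin{equation}\label{densities}
\ln\frac{Y}{pN_Y}\sim\psi(\tfrac12),\qquad\ln\frac{X}{pN_X}\sim\psi(1),
\end{equation}
and both quantities tend to infinity.

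Consider the graphs on $A\cup Q\cup S$ that consist of all edges meeting $A$, all edges inside $Q$, some $Y$ edges between $Q$ and $S$, and some $X$ edges inside $S$. They have maximum degree less than $d$, and they all have the same number of edges, which is $O(M_2)$. Let $\cF$ be the set of those in which every vertex outside $A$ has degree at most $d/t$. If the $Y+X$ edges are chosen uniformly, each such vertex has expected degree at most $dp^{\gamma/2+o(1)}$. By the Chernoff bound for hypergeometric variables \cite[Theorem 2.10]{JLR}, its degree exceeds $d/t$ with probability $\exp[-\Omega(d/t)]$, which is $o(1/d)$ by (\ref{range}). Hence
\begin{equation}\label{Fsize}
|\cF|=(1-o(1))\binom{N_Y}{Y}\binom{N_X}{X}.
\end{equation}

\begin{lemma}\label{planted}
Uniformly over $F\in\cF$, we have $\E[\xi_H\mid F\subseteq\G]\ge(1+P-o(1))\mu_H$.
\end{lemma}

\begin{proof}
Let $(J,c)$ index a term of $P$. Map the vertices with labels $1$, $\frac12$, $0$ into $A$, $Q$, $S$ respectively, in such a way that each pair goes to an edge of $F$. By (\ref{monomial}), there are $(1+o(1))m_c\mu_J$ such maps. All but an $o(1)$ fraction are injective, because $|A|,|Q|\to\infty$ and each vertex lies in fewer than $d=o(M_1)$ edges of $F$. The injective ones are embeddings of $J$ in $F$: an edge that is not a pair has deficit at most $0$, so its image meets $A$ or lies inside $Q$.

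No edge of $H\setminus J$ joins a vertex with label $1$ to another vertex of $J$, and no vertex outside $J$ has two neighbors with label $1$. Otherwise we could add to $J$ that edge, or that vertex (with label $0$) and two of its edges. This would increase $e_J-v_J$ without changing the value of $c$, and hence without increasing $\nu_J$, contrary to the definition of $\gamma$. So if $K$ is the union of $J$ and all edges of $H$ at vertices with label $1$, then $K$ is $J$ with some leaves attached.

Extend each of our embeddings injectively to $V(H)$, sending these leaves into $S$ and all other vertices outside $A\cup Q\cup S$. Say that the resulting maps are \emph{produced} by $(J,c)$. They send $K$ into $F$. Since $|S|\sim np$, their number multiplied by $p^{e_H-e_K}$ is $(1+o(1))m_c\mu_H$. We also allow $J=K=\emptyset$, with $m_c=1$. Then
\begin{equation}\label{produced}
\sum_{(J,c)}\ \sum_{\varphi\text{ produced by }(J,c)}p^{e_H-e_K}=(1+P+o(1))\mu_H.
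\end{equation}

Fix a produced map $\varphi$, and let $K_\varphi$ be formed by the edges of $H$ that it sends into $F$. The images of the other edges avoid $A$. So by Lemma \ref{switch}, given $F\subseteq\G$, the map $\varphi$ is an embedding in $\G$ with probability $(1+o(1))p^{e_H-e(K_\varphi)}$. Each $(J,c)$ producing $\varphi$ has $K\subseteq K_\varphi$. At most one has $K=K_\varphi$, because $J$ is the $2$-core of $K$, and $J$ and $\varphi$ determine $c$. Thus $\varphi$ contributes at most $(1+O(p))p^{e_H-e(K_\varphi)}$ to (\ref{produced}), and the lemma follows.
\end{proof}

Since $\xi_H\le n^{v_H}=\mu_Hp^{-e_H}$ and $P>\delta$, Lemma \ref{planted} gives
\begin{equation}\label{condtail}
\pr(\xi_H>(1+\delta)\mu_H\mid F\subseteq\G)=\Omega(p^{e_H})\qquad\text{for }F\in\cF.
\end{equation}
Call $\G$ \emph{lean} if it has at most $2Y$ edges between $Q$ and $S$, and at most $2X$ edges inside $S$. By (\ref{spread}) and (\ref{densities}), given $F\subseteq\G$, the first condition fails with probability at most
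\[
\binom{N_Y}{Y}(2p)^Y\le\ee^{-Y}=o(p^{e_H}),
\]
and the same argument applies to the second. So (\ref{condtail}) remains true if we also require $\G$ to be lean. A lean graph contains at most $4^{X+Y}$ members of $\cF$. Using (\ref{spread}), (\ref{Fsize}), (\ref{densities}) and (\ref{kappa}), we obtain
\begin{align*}
\pr(\xi_H>(1+\delta)\mu_H)&\ge4^{-X-Y}\sum_{F\in\cF}(p/15)^{e_F}\,\Omega(p^{e_H})\\
&\ge\ee^{-o(T)}\,p^{(z+w/2)M_1}\Bigl(\frac{pN_Y}{Y}\Bigr)^Y\Bigl(\frac{pN_X}{X}\Bigr)^X\\
&=\exp[-(\Psi+o(1))T].
\end{align*}
As $\epsilon$ was arbitrary, this proves (\ref{lower}) and completes the proof of Theorem \ref{mainthm}.\qed

\medskip

Finally, we show that the hypothesis $T\gg dt$ cannot be relaxed to $T\ge Ldt$ for any constant $L$. Take $H=K_{2,3}$, for which $\gamma=\frac12$, $\theta=0$, $P=z^2$ and $\rho(\delta)=\sqrt\delta$. Fix an integer $k\ge2$, and suppose that $\delta n^2p^3\to k(k-1)-\frac12$. Then
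\[
\delta\mu_H\sim\bigl(k(k-1)-\tfrac12\bigr)d^3\qquad\text{and}\qquad\rho(\delta)T\sim\sqrt{k(k-1)-\tfrac12}\;dt.
\]
Let $F$ be a complete bipartite graph between $\{1,\dots,k\}$ and some $d$ other vertices. Counting the embeddings inside $F$ and those that avoid its vertices gives
\[
\E[\xi_H\mid F\subseteq\G]\ge(1-o(1))(\mu_H+k(k-1)d^3),
\]
so the bound in (\ref{condtail}) holds for $F$. The events $F\subseteq\G$ for different such $F$ are disjoint. Hence (\ref{mainprob}) is at least
\[
\binom{n-k}{d}(p/15)^{kd}\,\Omega(p^6)=\exp[-(k-1+o(1))dt].
\]
Since $k-1<\sqrt{k(k-1)-1/2}$, (\ref{upper}) fails, although $T/(dt)$ can be made as large as we wish by the choice of $k$.

\end{document}
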